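\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\T}{\mathbb T}
\newcommand{\se}{\mathsf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\sq}{\mathsf q}
\newcommand{\lf}{\mathfrak l}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\title{Three-dimensional structural stability of supersonic spiral flows for the Euler--Poisson system}
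\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that outward supersonic spiral flows of the steady Euler--Poisson system in a concentric cylinder are structurally stable under three-dimensional perturbations, with vorticity and without symmetry. The flow direction is prescribed at the entrance and the pressure at the exit. The result holds for every $\gamma>1$, does not require a supersonic angular velocity, and covers all but finitely many outer radii in the supersonic range. Stability fails at the exceptional radii, and we show that such radii can occur. We obtain the same conclusions for the cylindrical problem of Wang and Zhang. The main tool is an energy estimate for a third order equation for the pressure, in which the deceleration of the background flow provides the positivity.
\end{abstract}

\section{Introduction and main results}

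Let $(r,\theta,z)$ be cylindrical coordinates and $\mathbb D=\{r_0<r<r_1,\ \theta\in\T_{2\pi},\ -1<z<1\}$. We study smooth solutions in $\mathbb D$ of the steady Euler--Poisson system
\begin{equation}\label{EP}
\Div(\rho\bu)=0,\qquad \rho D\bu+\nabla P=\rho\nabla\Phi,\qquad DS=0,\qquad \Delta\Phi=\rho-b,
\end{equation}
where $D=\bu\cdot\nabla$, $P=e^S\rho^\gamma$, $\gamma>1$, and $b$ is the ion density. We write $U=(U_1,U_2,U_3)$ for the cylindrical components of $\bu$, and set
\[
q=|\bu|,\qquad c^2=\frac{\gamma P}{\rho},\qquad M=\frac qc,\qquad M_i=\frac{U_i}c,\qquad K=\frac{q^2}2+\frac{c^2}{\gamma-1}-\Phi .
\]

Supersonic solutions of \eqref{EP} in nozzles of restricted length were constructed by Bae, Duan, Xiao and Xie \cite{BDXX} and by Bae and Park \cite{BP}. There the velocity normal to the entrance is supersonic. For spiral flows with subsonic radial velocity, Weng, Xin and Yuan \cite{WXY} treated transonic Euler flows under cylindrical and axisymmetric perturbations. Weng, Yang and Zhang \cite{WYZ} treated subsonic Euler--Poisson flows in three dimensions, and transonic ones with axial symmetry. Recently Weng and Yang \cite{WY} removed the symmetry for inward transonic Euler flows. As they point out, their multiplier is not positive for outward flows.

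The closest work is that of Wang and Zhang \cite{WZ}. They considered outward supersonic spiral solutions of \eqref{EP} whose entrance values satisfy
\begin{equation}\label{WZ}
\gamma\ge3,\qquad \rho_0>b_0,\qquad E_0>0,\qquad U_{1,0}^2<\gamma e^{S_0}\rho_0^{\gamma-1}<U_{2,0}^2<2r_0^2\rho_0 .
\end{equation}
They proved stability under axisymmetric perturbations and, for $r_1$ below a threshold, under cylindrical ($z$-independent) perturbations. They left two questions open. One is stability under three-dimensional perturbations, even for irrotational flow. The other is cylindrical stability when $\gamma>1$ and only the total speed is supersonic. We answer both, and characterize the radii $r_1$ for which stability holds.

\subsection{Background supersonic flows}

Let $b=b_0>0$. The background flow has $\bar U_1=J_1/(r\bar\rho)$, $\bar U_2=J_2/r$, $\bar U_3=0$, $\bar S=S_0$ and $\bar\Phi=\int_{r_0}^r\bar E$, where $J_1=r_0\rho_0U_{1,0}$, $J_2=r_0U_{2,0}$ and
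\begin{equation}\label{bg}
\frac{d\bar\rho}{dr}=\bar\rho\,\frac{\bar q^2+r\bar E}{r(\bar c^2-\bar U_1^2)},\qquad \frac{d(r\bar E)}{dr}=r(\bar\rho-b_0),\qquad(\bar\rho,\bar E)(r_0)=(\rho_0,E_0).
\end{equation}
Its Bernoulli function is a constant $K_0$. Throughout the paper we assume only
\begin{equation}\label{H}
\gamma>1,\quad\rho_0\ge b_0,\quad E_0\ge0,\quad U_{1,0}>0,\quad U_{1,0}^2<\gamma e^{S_0}\rho_0^{\gamma-1}<U_{1,0}^2+U_{2,0}^2 .
\end{equation}
Replacing $\theta$ by $-\theta$ if necessary, we take $U_{2,0}>0$.

\begin{proposition}\label{prop-bg}
Let $[r_0,r^*)$ be the maximal interval of existence for \eqref{bg}. On it the solution is real analytic, $\bar\rho$ has positive derivative, and $\bar q,\bar M_1,\bar M$ have negative derivatives. There is a unique $r_s\in(r_0,r^*)$ with $\bar M(r_s)=1$.
\end{proposition}

\begin{proof}
As long as $\bar\rho$ increases, so do $r\bar E$ and $\bar c^2-\bar U_1^2$. Hence $d\bar\rho/dr$ stays positive, which gives the monotonicity. Analyticity follows from that of \eqref{bg}. Either $r^*=\infty$ or $\bar\rho\to\infty$ as $r\to r^*$. In both cases $\bar M\to0$.
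\end{proof}

\subsection{Smooth three-dimensional supersonic spiral flows}

\begin{problem}\label{P3}
Given $b$, a unit vector field $\bn$ on the entrance, and functions $K_{en}$, $S_{en}$, $E_{en}$, $P_{ex}$, $\Phi_{ex}$ of $(\theta,z)$, find a solution of \eqref{EP} in $\mathbb D$ with $\rho>0$, $U_1>0$ and
\begin{equation}\label{bc3}
\begin{cases}
\bu=q\bn,\quad(K,S,\p_r\Phi)=(K_{en},S_{en},E_{en})&\text{on }r=r_0,\\
(P,\Phi)=(P_{ex},\Phi_{ex})&\text{on }r=r_1,\\
U_3=\p_z\Phi=0&\text{on }z=\pm1.
\end{cases}
\end{equation}
\end{problem}

We reflect across $z=\pm1$, oddly for $U_3$ and $n_3$ and evenly for all other quantities. All norms refer to the extended functions on $\T^2=\T_{2\pi}\times\T_4$ or on $(r_0,r_1)\times\T^2$. Their finiteness encodes the compatibility conditions at the walls. With $\bn_0=(\bar\bu/\bar q)|_{r=r_0}$, put
\[
\sigma=\|b-b_0\|_{H^{s-1}}+\big\|(\bn,K_{en},S_{en},E_{en},P_{ex},\Phi_{ex})-(\bn_0,K_0,S_0,E_0,\bar P(r_1),\bar\Phi(r_1))\big\|_{H^{s+1}(\T^2)} .
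\]

To define the exceptional radii, linearize \eqref{EP} and the entrance conditions at the background, keeping $b$ and the entrance data fixed. Consider solutions proportional to $e^{i(k\theta+\zeta z)}$, where $\eta=(k,\zeta)\in\mathbb Z\times\frac\pi2\mathbb Z$. Since $0<\bar U_1<\bar c$, the amplitudes solve a linear ODE system of order seven with analytic coefficients on $[r_0,r^*)$. The five entrance conditions leave free exactly the amplitudes of $(P,\Phi)$ at $r_0$. Let $\mathbb M_\eta(r)$ be the $2\times2$ matrix sending these to the amplitudes of $(P,\Phi)$ at $r$. The set of \emph{resonant radii} is
\[
\cR=\{r_1\in(r_0,r^*):\ \det\mathbb M_\eta(r_1)=0\text{ for some }\eta\}.
\]

\begin{theorem}\label{T3}
There is an absolute integer $s_0$ such that the following holds under \eqref{H} for every integer $s\ge s_0$.
\begin{enumerate}
\item[(i)] The set $\cR\cap(r_0,\hat r]$ is finite for every $\hat r<r^*$. In particular, $(r_0,r_s]$ contains only finitely many resonant radii.
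\item[(ii)] If $r_1\in(r_0,r^*)\setminus\cR$, there are $\sigma_0,\delta_0,C>0$ such that for $\sigma\le\sigma_0$ Problem \ref{P3} has a solution with
\begin{equation}\label{est3}
\|(U,S)-(\bar U,S_0)\|_{H^{s-1}}+\|(P,\Phi)-(\bar P,\bar\Phi)\|_{H^s}\le C\sigma .
\end{equation}
It is the only solution for which the left side is at most $\delta_0$. If $r_1<r_s$, it is supersonic in $\overline{\mathbb D}$.
\item[(iii)] If $r_1\in\cR$, there are no $\sigma_0,C>0$ such that all smooth data with $\sigma\le\sigma_0$ admit a solution satisfying \eqref{est3}.
\end{enumerate}
\end{theorem}

\begin{remark}
In the cylindrical problem of \cite{WZ} the whole velocity is given at the entrance. In \eqref{bc3} the entrance speed is replaced by the exit pressure. Some change is unavoidable in three dimensions. Indeed, prescribe the whole entrance velocity, and perturb only $U_1$, by a smooth nonanalytic function of $z$. A locally unique solution would be axisymmetric and irrotational. Its meridional velocity potential and $\Phi$ would solve an analytic elliptic system with constant Dirichlet and Neumann data, respectively, on $r=r_0$. By \cite{Mor} they would be analytic up to $r=r_0$, which is impossible.
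\end{remark}

\begin{remark}
In the supersonic region the pressure solves a wave equation in which the periodic angular variable is the time. The conditions \eqref{bc3} become a Neumann and a Dirichlet condition, and neither is dissipative. We apply $D$ once more, which gives the Euler--Poisson form of Lilley's equation from aeroacoustics \cite{Lil}. Its second order terms turn out to have a sign on the acoustic characteristic set, and Lemma \ref{basic} turns this sign into an estimate.

Flow angles and exit pressure were prescribed for subsonic flows by Weng \cite{W1,W2}. In \cite{W1}, as here, the pressure is one derivative smoother than the velocity. The shear of the angular variable in \eqref{coord} follows \cite{WXY}. A nonresonance condition on Fourier modes, combined with analyticity, was used for transonic shocks by Liu, Xu and Yuan \cite{LXY}. We have not tried to minimize $s_0$.
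\end{remark}

\subsection{Smooth cylindrical supersonic spiral flows}

Let $\Omega=(r_0,r_1)\times\T_{2\pi}$. The next problem is the one posed in \cite{WZ}.

\begin{problem}\label{P2}
Find a supersonic solution of \eqref{EP} in $\Omega$, independent of $z$, with $U_3=0$, $\rho>0$, $U_1>0$ and
\[
(U_1,U_2,K,S,\p_r\Phi)|_{r=r_0}=(U_{1,en},U_{2,en},K_{en},S_{en},E_{en}),\qquad\Phi|_{r=r_1}=\Phi_{ex}.
\]
\end{problem}

The linearized entrance conditions now leave only the amplitude of $\Phi$ at $r_0$ free. Let $d_k(r)$ be the amplitude of $\Phi$ in the mode $e^{ik\theta}$, normalized by $d_k(r_0)=1$. Let $\cR_c$ be the set of $r_1\in(r_0,r_s)$ at which some $d_k$ vanishes. Write $\mathbf y=(U_1,U_2,K,S)$ and
\[
\sigma_c=\|b-b_0\|_{H^2(\Omega)}+\|\mathbf y_{en}-\bar{\mathbf y}(r_0)\|_{H^3(\T_{2\pi})}+\|(E_{en},\Phi_{ex})-(E_0,\bar\Phi(r_1))\|_{H^4(\T_{2\pi})}.
\]

\begin{theorem}\label{T2}
Under \eqref{H} the set $\cR_c$ is finite. If $r_1\in(r_0,r_s)\setminus\cR_c$ and $\sigma_c$ is small, Problem \ref{P2} has a solution with
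\[
\|\mathbf y-\bar{\mathbf y}\|_{H^3(\Omega)}+\|\Phi-\bar\Phi\|_{H^4(\Omega)}\le C\sigma_c .
\]
It is unique in a fixed neighborhood of the background in these norms. If $r_1\in\cR_c$, solvability with this estimate fails.
\end{theorem}

One would like both theorems to hold for every $r_1<r_s$. This is false, even for the backgrounds of \cite{WZ}.

\begin{theorem}\label{TR}
There are data satisfying \eqref{WZ} for which $\cR\cap(r_0,r_s)\neq\emptyset$, and data satisfying \eqref{WZ} for which $\cR_c\ne\emptyset$.
\end{theorem}

Theorems \ref{T3}, \ref{T2} and \ref{TR} are proved in Sections 2, 3 and 4.

\section{The stability analysis within three-dimensional rotational flows}

We work on $(r_0,r_1)\times\T^2$ and return to the walls at the end.

\subsection{The linearized problem}

Put $p=\gamma^{-1}\log P$, so that $\rho=e^{p-S/\gamma}$ and $c^2=\gamma e^{(\gamma-1)p+S/\gamma}$. Then \eqref{EP} consists of
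\begin{equation}\label{TP}
D\bu+c^2\nabla p=\nabla\Phi,\qquad DS=0,\qquad\Delta\Phi=\rho-b
\end{equation}
and $\mathcal C:=Dp+\Div\bu=0$. If \eqref{TP} holds, then in Cartesian coordinates
\begin{align}
D\mathcal C&=\mathcal A-\p_iu_j\p_ju_i,\label{C1}\\
D^2\mathcal C&=D\mathcal A+2\p_iu_j\,\p_j(c^2\p_ip-\p_i\Phi)+2\p_iu_j\p_ju_k\p_ku_i,\label{C2}
\end{align}
where
\[
\mathcal A=u_iu_j\p_{ij}p+(\nabla\Phi-c^2\nabla p)\cdot\nabla p-\Div(c^2\nabla p)+\rho-b .
\]
In $D\mathcal A$ we substitute $D\p_iS=-\p_iu_j\p_jS$. The right side of \eqref{C2} then has order three in $p$, two in $\Phi$, and one in $(\bu,S,b)$.

Let $\nabla_\tau$ and $\Div_\tau$ be the tangential gradient and divergence on the entrance. Eliminating $\p_r\bu$ by \eqref{TP} gives
\[
U_1\mathcal C=U_1Dp-c^2\p_rp+\p_r\Phi+U_1\Div_\tau\bu-\mathbf e_r\cdot(\bu\cdot\nabla_\tau)\bu .
\]
When $\bu=q\bn$, the derivatives of $q$ in the last two terms cancel. Thus $\mathcal C=0$ on the entrance means
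\begin{equation}\label{Neu}
c^2\p_rp-U_1Dp=E_{en}+q^2\big(n_1\Div_\tau\bn-\mathbf e_r\cdot(\bn\cdot\nabla_\tau)\bn\big).
\end{equation}
Since $U_1>0$, Problem \ref{P3} is equivalent to \eqref{TP} and \eqref{bc3} together with
\begin{equation}\label{ref}
D^2\mathcal C=0\ \text{ in the domain},\qquad\eqref{Neu}\ \text{ and }\ D\mathcal C=0\ \text{ on }r=r_0 ,
\end{equation}
where $D\mathcal C$ and $D^2\mathcal C$ stand for the right sides of \eqref{C1} and \eqref{C2}. In the lower order terms of the two boundary conditions we eliminate $\p_r(\bu,S)$ by \eqref{TP}, and then substitute
\begin{equation}\label{uen}
S=S_{en},\qquad\bu=\big(2K_{en}+2\Phi-2c^2/(\gamma-1)\big)^{1/2}\,\bn .
\end{equation}

Introduce the coordinates
\begin{equation}\label{coord}
x=\int_{r_0}^r\frac{\varpi}{\bar U_1}\,dr,\qquad t=\theta+\int_{r_0}^r\frac{\bar M_1\bar M_2}{r(1-\bar M_1^2)}\,dr,\qquad\text{where }\ \varpi=\frac{\bar U_2}{r(1-\bar M_1^2)} .
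\end{equation}
The domain becomes $0<x<l$, $y=(t,z)\in\T^2$. A prime now denotes $d/dx$. Set
\[
\alpha=(\bar M^2-1)\frac{\bar U_1^2}{\bar U_2^2},\qquad\beta=r^2(1-\bar M_1^2)\frac{\bar U_1^2}{\bar U_2^2},
\]
\[
Y=\p_x+\p_t,\qquad\bar R=\alpha\p_t^2-\beta\p_z^2,\qquad\bar L=\p_x^2-\bar R .
\]
Then $\bar D=\varpi Y$, and for a smooth function $c_0(x)$,
\begin{equation}\label{L0}
L_0:=\bar\rho^{-1}\Div(\bar\rho\nabla\,\cdot\,)-\bar D(\bar c^{-2}\bar D\,\cdot\,)=\beta^{-1}(\bar L+c_0\p_x).
\end{equation}
The principal part is found by completing the square. No other lower order term occurs, because $L_0$ has divergence form with diagonal coefficients depending only on $x$. We also have
\begin{equation}\label{ab}
\alpha=\frac{J_1^2}{J_2^2}\,\frac{\bar M^2-1}{\bar\rho^2},\qquad1-\alpha=(1-\bar M_1^2)\frac{\bar q^2}{\bar U_2^2}>0,\qquad\frac{1-\alpha}\beta=\frac{\bar\rho^2\bar q^2}{J_1^2}.
\end{equation}

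\begin{lemma}\label{lin}
Let $w(x)>0$ solve $w'/w=\varpi'/\varpi-c_0/2$, and write the variation of $p$ as $wh/\bar c^2$ and that of $\Phi$ as $\Psi$. Up to nonzero factors, the linearizations at the background have the following form.
\begin{enumerate}
\item[(a)] In $D^2\mathcal C$, the terms of order at least two in $h$ are $Y\bar Lh-\bar R'h+c_2(x)\bar Lh$, with $c_2$ smooth.
\item[(b)] On the entrance, $D\mathcal C$ becomes $\bar Lh-\frac{\alpha'}{1-\alpha}\p_th$ plus multiples of $h,\p_xh,\Psi,\p\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=wh$ and vary only $p$. The variation of $c^2\nabla p$ is $\nabla H$. Hence that of $\mathcal A$ is $-L_0H+(\bar D\bar c^{-2})\bar DH$, up to a multiple of $H$.

(a) We compute modulo first order operators. Since $[\bar D,L_0]\equiv-2\p_i\bar u_j\p_{ij}-(\bar D\bar c^{-2})\bar D^2$, the variation of $-D^2\mathcal C$ is
\[
\bar DL_0H+[\bar D,L_0]H\equiv\frac\varpi\beta\Big(Y\bar L-\bar R'-\frac{2\beta'}\beta\bar L+\Big(c_0-\frac{2\varpi'}\varpi\Big)Y\p_x\Big)H .
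\]
Also $Y\bar L(wh)\equiv wY\bar Lh+w'\bar Lh+2w'Y\p_xh$. The choice of $w$ removes $Y\p_xh$.

(b) We compute modulo $H,\p_xH,\Psi,\p\Psi$. Let $\mathbf v$ be the variation of $\bu$, with cylindrical components $v_i$. By \eqref{uen}, $v_i\equiv-\bar U_iH/\bar q^2$, also after tangential differentiation. By \eqref{coord} and \eqref{TP},
\[
\bar DH\equiv\varpi\p_tH,\qquad\p_rv_1\equiv\frac{\bar U_2}r\Big(\frac1{\bar q^2}-\frac1{\bar c^2-\bar U_1^2}\Big)\p_tH,\qquad\p_rv_2\equiv\frac{\p_tv_1}r .
\]
Moreover $\nabla\bar\bu:\nabla\mathbf v\equiv\p_r\bar U_1\,\p_rv_1+r^{-2}(\bar U_1\p_tv_2-2\bar U_2\p_tv_1)$. Hence
\[
(\bar D\bar c^{-2})\bar DH-2\nabla\bar\bu:\nabla\mathbf v\equiv\frac{\bar U_1\bar U_2}r\Big(\frac{\p_r\log\bar M_1^2}{\bar c^2-\bar U_1^2}+\frac{\p_r\log\bar\rho^2}{\bar q^2}\Big)\p_tH=\frac{\alpha'}{\beta(1-\alpha)}\p_tH ,
\]
where the last equality follows from the middle identity in \eqref{ab}. Now use \eqref{C1} and \eqref{L0}.
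\end{proof}

For a state near the background, divide $D$, $c^2\p_r-U_1D$ and $(c^2\delta_{ij}-u_iu_j)\p_{ij}$ by the coefficients of their highest $x$-derivatives. The resulting operators have the same principal parts as
\[
X=N+Z,\qquad N=\p_x+\nu\cdot\p_y,\qquad L=N^2-R,
\]
respectively. Here $Z$ is a vector field in $y$, and $R$ is an operator in $y$ with only second order terms. Let $\ba$ denote the coefficients of $(\nu,Z,R)$. They are smooth functions of $(x,U,p,S)$, and the background value $\bar\ba$ corresponds to $(0,\p_t,\bar R)$. Let $L_\ba$ be the principal part of $L$. Let $P_\ba$ be the operator with the third order terms of $XL$ and the lower order terms of $Y\bar L$.

Our unknown is $V=(h,v,\Psi)$, where $v=(U-\bar U,S-S_0)$ and
\begin{equation}\label{lift}
p=\bar p+\frac1\gamma\log\frac{P_{ex}}{\bar P(r_1)}+\frac{wh}{\bar c^2},\qquad\Phi=\bar\Phi+\Phi_{ex}-\bar\Phi(r_1)+(r-r_1)(E_{en}-E_0)+\Psi .
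\end{equation}
Write $|\cdot|_j$ for the norm of $H^j(\T^2)$ at fixed $x$. Let $\cX_s$ be the space of $V$ with $h=\Psi=0$ at $x=l$, $\p_r\Psi=0$ at $x=0$, and
\[
\|V\|_s=\|(h,\Psi)\|_{H^s}+\|v\|_{H^{s-1}}+|v(0)|_{s-1/2}<\infty .
\]
We keep the principal coefficients in \eqref{TP}, \eqref{ref}, \eqref{uen} and expand everything else about the background. The problem becomes
\begin{equation}\label{NL}
\cL_{\ba(V)}V=\mathcal F(V),
\end{equation}
where
\begin{equation}\label{op}
\cL_\ba V=\begin{pmatrix}
Xv-\lf(v,\p^{\le1}h,\p\Psi)\\
\Delta\Psi-\lf(h,v)\\
P_\ba h-Qh+c_2\bar Lh-\lf(\p^{\le1}h,\p^{\le1}v,\p^{\le2}\Psi)\\
\big(v-\lf(h,\Psi)\big)|_{x=0}\\
\big(Nh-c_1h-\lf(\Psi)\big)|_{x=0}\\
\big(L_\ba h-c_3\p_th-\lf(h,\p_xh,\p^{\le1}\Psi)\big)|_{x=0}
\end{pmatrix}.
\end{equation}
Each $\lf$ is a linear expression with smooth real coefficients depending only on $x$, and $c_1$ is a real constant. By Lemma \ref{lin}, $Q=\bar R'$ and $c_3=\frac{\alpha'}{1-\alpha}(0)$. The six rows are measured in
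\[
\cY_s=H^{s-1}\times H^{s-2}\times H^{s-2}\times H^{s-1/2}(\T^2)\times H^{s-1/2}(\T^2)\times H^{s-3/2}(\T^2).
\]

The rows of $\mathcal F$ are smooth functions of the data and their derivatives, and respectively of
\[
(v,\p^{\le1}h,\p\Psi),\quad(h,v),\quad(\p^{\le2}h,\p^{\le1}v,\p^{\le2}\Psi),\quad(h,\Psi),\quad(h,v,\Psi),\quad(\p^{\le1}h,v,\p^{\le1}\Psi).
\]
They vanish to second order at $V=0$ when $\sigma=0$. For $s\ge8$ all the spaces involved are algebras. So if $\sigma$ and $\|V\|_s,\|\tilde V\|_s\le\delta$ are small, then
\begin{equation}\label{Fest}
\begin{gathered}
\|\mathcal F(V)\|_{\cY_s}\le C(\sigma+\|V\|_s^2),\qquad\|\mathcal F(V)-\mathcal F(\tilde V)\|_{\cY_{s-1}}\le C(\sigma+\delta)\|V-\tilde V\|_{s-1},\\
\|(\cL_{\ba(V)}-\cL_{\ba(\tilde V)})\hat V\|_{\cY_{s-1}}\le C\|V-\tilde V\|_{s-1}\|\hat V\|_s\qquad(\hat V\in\cX_s).
\end{gathered}
\end{equation}

The equivalence leading to \eqref{ref} also holds after linearization, since the variation of $\mathcal C$ is then annihilated by $\bar D^2$ and has zero Cauchy data. Expanding in Fourier series, we see that $\cL_{\bar\ba}$ is injective exactly when $r_1\notin\cR$.

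\subsection{Energy estimates for the linearized problem}

Put $\cE=Z^2-R$. The operators $-\bar R$ and $-\bar\cE$ have the symbols
\[
\sr=\alpha k^2-\beta\zeta^2,\qquad\se=k^2-\sr=(1-\alpha)k^2+\beta\zeta^2\ge C^{-1}|\eta|^2 .
\]
We call $Q=Q_1(x)\p_t^2+Q_2(x)\p_z^2$, with symbol $\sq$, \emph{admissible} if there is a smooth $\vartheta(x)>0$ such that
\begin{equation}\label{adm}
\sq-\vartheta\sr\ge C^{-1}|\eta|^2 .
\end{equation}
The operator $\bar R'$, whose symbol is $\se'$, is admissible. Indeed, \eqref{adm} then reads $\alpha'+\vartheta\alpha<0<\beta'+\vartheta\beta$. Where $\alpha\ge0$, Proposition \ref{prop-bg} and \eqref{ab} give $\alpha'<0$ and $(\alpha/\beta)'<0$. So where $\alpha>0$, any $\vartheta$ between $\max(0,-\beta'/\beta)$ and $-\alpha'/\alpha$ works. Where $\alpha\le0$, any large $\vartheta$ works. A partition of unity gives a smooth choice. The operator $-\bar\cE$ is also admissible, with $\vartheta$ small, and convex combinations of admissible operators are admissible.

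In this subsection $Q$ is any admissible operator, and the real coefficients $c_i$ and $\lf$ in \eqref{op} are arbitrary. We assume $\|\ba-\bar\ba\|_{C^{n_0}}\le C\delta$ with $\delta$ small.

We use the following standard calculus on $\T^2$, whose $L^2$ product is written $\ip\cdot\cdot$. Let $O_d(\delta)$ denote an operator of norm at most $C\delta$ from $H^{j+d}$ to $H^j$ for $|j|\le5$. Let $A_1,A_2$ be operators of orders $d_1,d_2$ composed of $Z$, $R$ and Fourier multipliers whose symbols $m(x,\eta)$ are smooth and homogeneous for $\eta\ne0$ and vanish at $\eta=0$. Their background values $\bar A_i$ are Fourier multipliers, and
\begin{gather*}
A_1-\bar A_1=O_{d_1}(\delta),\qquad[A_1,A_2]=O_{d_1+d_2-1}(\delta),\qquad[N,A_1]=\bar A_1'+O_{d_1}(\delta),\\
Z+Z^*=O_0(\delta),\qquad R-R^*=O_1(\delta),\qquad\cE-\cE^*=O_1(\delta),\\
\ip{h_1}{h_2}'=\ip{Nh_1}{h_2}+\ip{h_1}{Nh_2}+\ip{O_0(\delta)h_1}{h_2}.
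\end{gather*}
The same formulas hold with $X$ in place of $N$. The commutator bounds follow from Young's inequality and from $|m(\eta)-m(\tilde\eta)|\le C\langle\eta-\tilde\eta\rangle^{|d|+2}\langle\eta\rangle^{d-1}$ for a symbol of degree $d$. Only finitely many compositions occur below, so an absolute integer $n_0\ge4$ suffices. We set $s_0=n_0+4$.

For a smooth real function $h$ define
\[
g=Nh,\qquad f=Lh,\qquad\phi=g-Zh,\qquad W(x)=|h|_2+|g|_1,
\]
\[
W_*=\sup_x(|h|_1+|g|_0),\qquad f_*=\sup_x|f|_0 .
\]
Unmarked norms $\|\cdot\|$ are $L^2$ norms. We have
\begin{equation}\label{id}
Ng=Rh+f,\qquad X\phi=f-\cE h+O_1(\delta)h .
\end{equation}
In the next two lemmas the constants are uniform for $r_1\in(r_0,\hat r]$.

\begin{lemma}\label{trans}
Let $\mathcal Q$ be a column of second order differential operators in $(x,y)$ with smooth coefficients depending only on $x$. Let $\mathsf v$ be a vector function having $f$ among its components, and suppose that $|X\mathsf v-\mathcal Qh|_0\le C|\mathsf v|_0+\mathsf g(x)$. Then
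\[
\sup_x|\mathsf v|_0\le C\big(|\mathsf v(0)|_0+W_*+\|\mathsf g\|+\delta\|W\|\big).
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(|f|_0+W_*+\delta W)$ in $L^2(\T^2)$. Then $\p_x^2h\simeq\bar Rh$ and $\p_x\p_yh\simeq X\p_yh-\p_t\p_yh$. Every second derivative in $y$ equals $\Theta\bar\cE$ for a multiplier $\Theta$ of order zero, and $\Theta\bar\cE h\simeq-X(\Theta\phi)$ by \eqref{id}. Hence $\mathcal Qh\simeq X\mathsf k$ for some $\mathsf k$ with $|\mathsf k|_0\le CW_*$. Apply the $L^2$ transport estimate and Gronwall's inequality to $\mathsf v-\mathsf k$.
\end{proof}

\begin{lemma}\label{basic}
Suppose that $Xf=Qh+F$, that $h=0$ at $x=l$, and that $g=c_1h+g_1$ and $f=c_3\p_th+g_2$ at $x=0$. If $\delta$ is small, then
\[
\|W\|\le C\big(\|F\|+|g_1|_{3/2}+|g_2|_{1/2}+W_*+l^{-1/2}f_*\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The trace at the exit.} Let
\[
J=\ip{\cE g}g-\ip{Rh}{\cE h}+2\ip f{Rh-Zg}.
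\]
By \eqref{id}, the derivative of the first two terms is $2\ip{\cE g}f+O(W^2+|f|_0^2)$. Also $X(Rh-Zg)=-\cE g-Zf+O(W)$ in $L^2(\T^2)$, and $\ip f{Zf}=O(|f|_0^2)$. Thus
\[
|J|\le C(W^2+|f|_0^2),\qquad|J'|\le C(W^2+|f|_0^2+|F|_0^2).
\]
At $x=l$ we have $J=\ip{\cE g}g-2\ip f{Zg}$, and $\cE$ is elliptic. Since $|J(l)|\le l^{-1}\int|J|+\int|J'|$, we get
\begin{equation}\label{exit}
|g(l)|_1\le C\big(l^{-1/2}\|W\|+\|F\|+f_*+W_*\big).
\end{equation}

\textbf{Step 2. The multiplier.} Let $\Lambda$ be the skew-adjoint multiplier with symbol $ikm$, where
\[
m(x,\eta)=\frac{|\eta|^2}{\se}\exp\Big(-\int_0^x\frac{\sq}{\se}\,dx\Big).
\]
The function $m$ is positive, even, and homogeneous of degree zero. Put $A=\Lambda\cE$. Since $(m\se)'=-m\sq$, we have $\bar A'=\Lambda Q$. Moreover $A+A^*=O_2(\delta)$ and $R^*A+A^*R=O_4(\delta)$, so $\ip g{Ag}$ and $\ip{Rh}{Ah}$ are $O(\delta W^2)$. Using \eqref{id} and $\ip f{\Lambda f}=0$, we find
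\begin{align*}
\ip f{\Lambda\phi}'&=\ip{Qh}{\Lambda g}-\ip{Qh}{\Lambda\p_th}-\ip f{Ah}+\mathrm{Err},\\
\ip g{Ah}'&=\ip f{Ah}+\ip g{\Lambda Qh}+\mathrm{Err},
\end{align*}
where $|\mathrm{Err}|\le C\delta W^2+C(|f|_0+|F|_0+W_*)W$. In the sum only the term $-\ip{Qh}{\Lambda\p_th}=\sum_\eta k^2m\sq|\hat h|^2$ remains.

Next let $\Gamma$ be the multiplier with symbol $\Gamma=\vartheta k^2m+\epsilon_0|\eta|^2$. Then
\[
\ip g{\Gamma h}'=\sum_\eta\Gamma\,\big(|\hat g|^2-\sr|\hat h|^2\big)+\mathrm{Err}.
\]
By \eqref{adm}, for a small fixed $\epsilon_0>0$,
\[
k^2m\sq-\Gamma\sr=k^2m(\sq-\vartheta\sr)+\epsilon_0|\eta|^2(\beta\zeta^2-\alpha k^2)\ge C^{-1}|\eta|^4 .
\]
Hence, for small $\delta$, the function $I=\ip f{\Lambda\phi}+\ip g{Ah}+\ip g{\Gamma h}$ satisfies
\begin{equation}\label{Ipos}
I'\ge C^{-1}W^2-C\big(f_*^2+|F|_0^2+W_*^2\big).
\end{equation}

\textbf{Step 3. The boundary terms.} At the exit, $|I(l)|=|\ip f{\Lambda g}|\le Cf_*|g(l)|_1$. At the entrance we insert the two boundary conditions. The only terms of order three that are quadratic in $h$ are $c_1\ip h{Ah}$ and $c_3\ip h{\p_t\Lambda Zh}$. Both $A$ and $\p_t\Lambda Z$ are skew-adjoint up to $O_2(\delta)$, so these terms are $O(W_*^2)$. Therefore
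\[
|I(0)|\le C\big(W_*^2+f_*^2+|g_1|_1^2\big)+C\big(|g_1|_{3/2}+|g_2|_{1/2}\big)|h(0)|_{3/2}.
\]
Since $h(l)=0$, we have $|h(0)|_{3/2}^2\le2\int|h|_2|\p_xh|_1\,dx\le C\|W\|^2$. Integrate \eqref{Ipos}, and use \eqref{exit} and Young's inequality.
\end{proof}

\begin{lemma}\label{high}
Let $s\ge s_0-1$ and
\begin{equation}\label{coef}
\|\ba-\bar\ba\|_{H^{s-1}}+|(\ba-\bar\ba)(0)|_{s-1/2}\le\delta .
\end{equation}
If $\delta$ is small, every smooth $V\in\cX_s$ satisfies
\begin{equation}\label{apriori}
\|V\|_s\le C\big(\|\cL_\ba V\|_{\cY_s}+\|(h,v)\|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $\Xi=\|\cL_\ba V\|_{\cY_s}+(\delta+\epsilon)\|V\|_s+C_\epsilon\|(h,v)\|$. Below, $C$ does not depend on $\epsilon$. Interpolation and the elliptic estimate for row 2 of \eqref{op} give
\[
\|h\|_{H^{s-1}}+\sup_x|\p^{\le s-1}h|_0+\|v\|_{H^{s-2}}+\|\Psi\|_{H^s}\le C\Xi .
\]
Row 4 then gives $|v(0)|_{s-1}\le C\Xi$.

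Fix a multi-index $j$ with $|j|\le s-2$, and form $g,f,W$ from $\p_y^jh$. The background coefficients commute with $\p_y$. By \eqref{coef} and the Sobolev product and trace estimates,
\[
\|[P_\ba,\p_y^j]h\|+\|[X,\p_y\p_y^j]v\|+\big|[N,\p_y^j]h(0)\big|_{3/2}+\big|[L_\ba,\p_y^j]h(0)\big|_{1/2}\le C\delta\|V\|_s .
\]
The operators $XL-P_\ba$ and $L-\bar L$ have order two, $L-L_\ba$ has order one, and their coefficients are $O(\delta)$ in $C^1$. So by rows 5 and 6, $\p_y^jh$ satisfies the boundary conditions of Lemma \ref{basic} with $|g_1|_{3/2}+|g_2|_{1/2}\le C\Xi$.

By row 1, $\p_x\p_y^jv=-\p_t\p_y^jv+O(\Xi)$ in $L^2$. Rows 1 and 3 therefore show that $\mathsf v=(f,\p_y\p_y^jv)$ satisfies the hypothesis of Lemma \ref{trans}, with $|\mathsf v(0)|_0+\|\mathsf g\|\le C\Xi$. Thus $\sup|\mathsf v|_0\le C\Xi$. Row 3 now gives $\|Xf-Q\p_y^jh\|\le C\Xi$, and Lemma \ref{basic} gives $\|W\|\le C\Xi$.

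We have bounded the $y$-derivatives of $v$ up to order $s-1$, and those derivatives of $h$ up to order $s$ that contain at most two $x$-derivatives. Rows 1 and 3 also give $\|Yv\|_{H^{s-2}}+\|Y\bar Lh\|_{H^{s-3}}\le C\Xi$. The remaining derivatives follow by induction on the number of $x$-derivatives. Finally, row 4 bounds $|v(0)|_{s-1/2}$. Hence $\|V\|_s\le C\Xi$, and we take $\epsilon$ and $\delta$ small.
\end{proof}

\subsection{The well-posedness of the linearized problem}

\begin{proposition}\label{wp}
Let $r_1\notin\cR$ and $s\ge s_0$, and let $\cL_\ba$ be the operator in \eqref{NL}. If \eqref{coef} holds with $\delta$ small, then for each $\mathcal F\in\cY_s$ the equation $\cL_\ba V=\mathcal F$ has a unique solution in $\cX_s$, and $\|V\|_s\le C\|\mathcal F\|_{\cY_s}$. Moreover,
\begin{equation}\label{low}
\|V\|_{s-1}\le C\|\cL_\ba V\|_{\cY_{s-1}}\qquad\text{for all }V\in\cX_s .
\end{equation}
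\end{proposition}

\begin{proof}
\textbf{Step 1. Removal of the lower order term.} We claim that for small $\delta$,
\begin{equation}\label{inj}
\|V\|_s\le C\|\cL_\ba V\|_{\cY_s}\qquad\text{for smooth }V\in\cX_s .
\end{equation}
Otherwise there are $\ba_n\to\bar\ba$ and $V_n$ with $\|V_n\|_s=1$ and $\cL_{\ba_n}V_n\to0$. A weak limit of $V_n$ lies in the kernel of $\cL_{\bar\ba}$. It is nonzero by \eqref{apriori} and Rellich's theorem, contrary to $r_1\notin\cR$. The same argument works with $s-1$ in place of $s$. Smooth elements are dense in $\cX_s$, and $\cL_\ba:\cX_s\to\cY_{s-1}$ is bounded. This gives \eqref{low} and uniqueness.

\textbf{Step 2. A solvable model.} Let $\ba$ be smooth, and write $L_\ba=G^{ij}\p_{ij}$ in the variables $(x,t,z)$. Set
\begin{gather*}
L^1h=e^x\p_i(e^{-x}G^{ij}\p_jh)+\p_th,\\
\cL^1V=\big(Xv,\ \Delta\Psi,\ XL^1h,\ v(0),\ Nh(0),\ L^1h(0)\big).
\end{gather*}
We show that $\cL^1V=\mathcal F$ has a solution in $\cX_{s+1}$ when $\mathcal F$ is smooth. The transport and Poisson equations determine smooth functions $v$, $\Psi$ and $f^1=L^1h$. After subtracting a smooth function from $h$, it remains to solve $L^1h=f^1$, $Nh(0)=0$, $h(l)=0$. The weak form is
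\[
\mathcal B(h,\varphi):=\int e^{-x}\big(G^{ij}\p_jh\,\p_i\varphi-\varphi\,\p_th\big)=-\int e^{-x}f^1\varphi\qquad\text{whenever }\varphi(l)=0 .
\]
Since $\bar G=\operatorname{diag}(1,-\alpha,\beta)$, for a small fixed $\epsilon>0$ and small $\delta$ we have
\[
\mathcal B(h,(\epsilon-\p_t)h)=\int e^{-x}\big(h_t^2+\epsilon(h_x^2-\alpha h_t^2+\beta h_z^2)\big)+O(\delta)\|h\|_{H^1}^2\ge C^{-1}\|h\|_{H^1}^2 .
\]
The operator $\epsilon-\p_t$ is an isomorphism on the space of $H^1$ functions that vanish at $x=l$ and have frequencies $|\eta|\le n$. The Lax--Milgram theorem gives Galerkin solutions $h_n$ in this space.

Test with $\p_y^{2j}(\epsilon-\p_t)h_n$, $|j|\le s$, and integrate by parts once in $t$ in the commutator terms. The commutator terms of top order contain a factor $\p_yG=O(\delta)$ and are absorbed. By induction on $|j|$, the functions $\p_y^jh_n$ are bounded in $H^1$. A weak limit solves the problem, and the equation shows that it lies in $H^{s+1}$.

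\textbf{Step 3. Homotopy.} Keep $\ba$ smooth, and let $\cL^\tau=(1-\tau)\cL_\ba+\tau\cL^1$ for $0\le\tau\le1$. At the background,
\[
XL^1=Y(\bar L-\p_x+\p_t)=Y\bar L+\bar\cE-\bar L .
\]
Thus $\cL^\tau$ has the form \eqref{op} with the admissible operator $Q=(1-\tau)\bar R'-\tau\bar\cE$, up to an error of size $C\delta\|V\|_s+C(\ba)\|h\|_{H^{s-1}}$ in $\cY_s$. So \eqref{apriori} holds for $\cL^\tau$ with a constant depending on $\ba$, under a smallness condition on $\delta$ that is independent of $\ba$ and $\tau$.

Let $\mathcal Z$ be the completion of the smooth elements of $\cX_s$ in the norm $\|V\|_s+\|\cL_\ba V\|_{\cY_s}$. Then $\cX_{s+1}\subset\mathcal Z\subset\cX_s$. The difference $\cL^1-\cL_\ba$ is bounded from $\cX_s$ to $\cY_s$. Hence $\cL^\tau:\mathcal Z\to\cY_s$ is a continuous path of bounded operators. By \eqref{apriori}, each has closed range and finite dimensional kernel. The index is constant along such a path \cite[Chapter IV, Section 5]{Kato}.

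By Step 2, $\cL^1$ has dense range, so it is onto and the index is nonnegative. By \eqref{inj}, $\cL_\ba$ is injective on $\mathcal Z$. It is therefore onto, and the solution obeys \eqref{inj}. For general $\ba$, approximate by smooth coefficients and take a weak limit in $\cX_s$. This is possible because the constant in \eqref{inj} is uniform.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\textbf{Step 1. Existence and uniqueness.} Let $r_1\notin\cR$, and define $\mathcal T(V)=\cL_{\ba(V)}^{-1}\mathcal F(V)$ on the ball $\|V\|_s\le\delta$. Fix $\delta$ small and then take $\sigma$ small. By Proposition \ref{wp} and \eqref{Fest}, $\mathcal T$ maps the ball into itself and
\[
\|\mathcal T(V)-\mathcal T(\tilde V)\|_{s-1}\le C(\sigma+\delta)\|V-\tilde V\|_{s-1}.
\]
The ball is complete in this norm, so $\mathcal T$ has a unique fixed point. It satisfies $\|V\|_s\le C(\sigma+\|V\|_s^2)$, which gives \eqref{est3}.

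Conversely, a solution for which the left side of \eqref{est3} is at most $\delta_0$ has $\|V\|_s\le C(\delta_0+\sigma)$, by \eqref{uen}. For small $\delta_0$ it is therefore the fixed point. By uniqueness the solution has the reflection symmetry of the data, so the wall conditions hold. The inequalities $U_1>0$ and, for $r_1<r_s$, $M>1$ follow from \eqref{est3}. This proves (ii).

\medskip
\textbf{Step 2. Failure at a resonant radius.} Let $\det\mathbb M_\eta(r_1)=0$. Choose $\mathbf e\in\{(1,0),(0,1)\}$ outside the range of $\mathbb M_\eta(r_1)$, and perturb only $(P_{ex},\Phi_{ex})$, by $\varepsilon\,\mathbf e\cos k\theta\cos\zeta(z-1)$. Suppose that solutions satisfying \eqref{est3} exist as $\varepsilon\to0$. Their differences from the background, divided by $\varepsilon$, have a weak limit that solves the linearized problem. Its $\eta$-th Fourier coefficient shows that $\mathbf e$ lies in the range of $\mathbb M_\eta(r_1)$. This contradiction proves (iii).

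\medskip
\textbf{Step 3. High modes can resonate only in thin cylinders.} Each $\det\mathbb M_\eta$ is analytic and equals $1$ at $r_0$, so it has finitely many zeros in $[r_0,\hat r]$. If (i) fails, there is a sequence of radii $r_1\le\hat r$ and of nonzero solutions $\operatorname{Re}(V(x)e^{i\eta\cdot y})$ of $\cL_{\bar\ba}V=0$ with $|\eta|\to\infty$. From now on $h,f,v,\Psi$ denote the complex amplitudes, and constants are uniform along the sequence.

The entropy variation vanishes. In the original coordinates the Poisson equation is thus
\[
r^{-1}\p_r(r\p_r\Psi)-(k^2/r^2+\zeta^2)\Psi=O(|h|),\qquad\p_r\Psi(r_0)=\Psi(r_1)=0 .
\]
By the maximum principle and the equation, the derivatives of $\Psi e^{i\eta\cdot y}$ of order $j\le2$ are $O(|\eta|^{j-2}\sup|h|)$. In particular $h\not\equiv0$, since otherwise $\Psi$ and $v$ would vanish too. Lemma \ref{trans} with $\mathsf v=(f,v,\p_yv)$, and then Lemma \ref{basic}, both with $\delta=0$, give
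\begin{equation}\label{mode}
\sup_x\big(|f|+|\eta||v|\big)\le CW_*,\qquad\|W\|\le Cl^{-1/2}W_* .
\end{equation}
We have $h(l)=0$, $|h'(0)|\le C\sup|h|$ and $h''=f-\sr h$. Integrating $(|h|^2)'$ and $(|h'|^2)'$ yields
\[
W_*^2\le C|\eta|^{-2}W_*^2+C|\eta|^{-1}\|W\|\big(\|W\|+W_*\big).
\]
With \eqref{mode} this gives $|\eta|l\le C$. In particular $l\to0$.

\medskip
\textbf{Step 4. Thin cylinders are not resonant.} Put $x=l\xi$ and normalize $\sup(|h|+l|h'|)=1$, so that $W_*\le C/l$. By \eqref{op} and \eqref{mode}, the function $\mathsf F=lf$ is bounded and
\begin{align*}
h_{\xi\xi}+l^2\sr h&=O(l),&h_\xi(0)&=O(l),\qquad h|_{\xi=1}=0,\\
\mathsf F_\xi+ikl\,\mathsf F&=l^2\se'h+O(l),&\mathsf F(0)&=c_3\,ikl\,h(0)+O(l).
\end{align*}
Since $c_1$ is real,
\begin{equation}\label{flux}
\operatorname{Im}\int_0^1\mathsf F\,\overline h\,d\xi=-\operatorname{Im}\big(h'\overline h\big)(0)=O(|\Psi(0)|)\to0 .
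\end{equation}

Pass to a subsequence along which $l\eta$ converges. Denote the limit again by $(k,\zeta)$, and evaluate all symbols at this limit and at $x=0$. The functions $h$ converge in $C^1[0,1]$ to a nonzero multiple of $\cos\lambda\xi$, where $\lambda^2=\sr$ and $\cos\lambda=0$. We take the multiple to be $1$ and $\lambda\ge\pi/2$. Note that $k\ne0$. Put
\[
\tau=\frac{\beta\zeta^2}{\se},\qquad d=\Big(\log\frac{1-\alpha}\beta\Big)'=\frac{2\bar\rho'}{\bar\rho}+\frac{2\bar q'}{\bar q}.
\]
Then
\[
\frac{\se'}{\se}=-\frac{\alpha'}{1-\alpha}-\tau d,\qquad\frac{\lambda^2}{\se}=\frac{\alpha-\tau}{1-\alpha},\qquad0\le\tau<\alpha .
\]
Since $k^2-\lambda^2=\se$ and $c_3=\alpha'/(1-\alpha)$, the limit of $\mathsf F$ is
\[
-\frac{\se'}{\se}\big(\lambda\sin\lambda\xi+ik\cos\lambda\xi\big)-ik\tau d\,e^{-ik\xi}.
\]
Now $\int_0^1\cos^2\lambda\xi\,d\xi=1/2$ and $|\int_0^1\cos k\xi\cos\lambda\xi\,d\xi|\le\lambda/\se\le2\lambda^2/(\pi\se)$. So \eqref{flux} gives $|\se'/\se|\le\frac4\pi\tau|d|\frac{\alpha-\tau}{1-\alpha}$, and therefore
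\[
-\alpha'\le|d|\Big(\tau(1-\alpha)+\frac4\pi\tau(\alpha-\tau)\Big)\le|d|\Big(\alpha(1-\alpha)+\frac{\alpha^2}\pi\Big)\le\alpha|d| .
\]
But \eqref{ab} and Proposition \ref{prop-bg} give
\[
-\frac{\alpha'}\alpha=\frac{2\bar\rho'}{\bar\rho}-\frac{(\bar M^2)'}{\bar M^2-1}>\frac{2\bar\rho'}{\bar\rho}-\frac{2\bar q'}{\bar q}\ge|d| .
\]
This contradiction proves (i). \qed

\section{The stability analysis within cylindrical flows}

We prove Theorem \ref{T2} by solving the Euler equations for a given potential and reducing the problem to an equation for $\Phi$.

\medskip
\textbf{Step 1. Finiteness of $\cR_c$.} In the linearized problem with zero entrance data, the variations of $K$, $S$ and the vorticity vanish. The velocity variation is thus $\nabla\psi$, where $\psi$ has zero Cauchy data at $r_0$, and
\[
L_0\psi=-\bar D(\Psi/\bar c^2),\qquad\Delta\Psi=\bar\rho\,\bar c^{-2}(\Psi-\bar D\psi).
\]
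By \eqref{L0}, the $k$-th mode satisfies $\psi''+c_0\psi'+\alpha k^2\psi=F$, where $F=-\beta\bar D(\Psi/\bar c^2)$. On $[r_0,r_s]$ we have $\alpha\ge0$ and $\alpha'\le-C^{-1}$. So $\mathsf E=|\psi'|^2+\alpha k^2|\psi|^2$ satisfies
\[
\mathsf E'+C^{-1}k^2|\psi|^2\le C\mathsf E+|F|^2 .
\]
For $k\ne0$ this gives $\|\nabla\psi\|\le C\|\nabla\Psi\|$, uniformly in $r_1\le r_s$. If also $\Psi(r_1)=0$, the Poisson equation gives
\[
\|\nabla\Psi\|^2\le C\|\nabla\Psi\|\|\Psi\|\le C|k|^{-1}\|\nabla\Psi\|^2 .
\]
Hence only finitely many $d_k$ have a zero in $[r_0,r_s]$. Each $d_k$ is analytic on this closed interval and $d_k(r_0)=1$, so $\cR_c$ is finite.

\medskip
\textbf{Step 2. The Euler equations with a given potential.} Let $r_1<r_s$. Define $\Psi$ by \eqref{lift}, and let $\mathcal H=\{\Psi\in H^4(\Omega):\p_r\Psi(r_0)=\Psi(r_1)=0\}$. The Euler equations have the form
\[
\p_r\mathbf y+\mathbb A(r,\mathbf y,\Phi)\p_\theta\mathbf y=\mathbb F(r,\mathbf y,\Phi,\nabla\Phi).
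\]
The matrix $\mathbb A$ has the semisimple double eigenvalue $U_2/(rU_1)$ and the real simple eigenvalues $(U_1U_2\pm c\sqrt{q^2-c^2})/(r(U_1^2-c^2))$. It therefore has a smooth positive symmetrizer. Suppose that $\sigma_c+\|\Psi\|_{H^4}\le\delta$ with $\delta$ small. The energy method for symmetrizable systems \cite[Chapter 2]{Maj}, in $H^3(\T_{2\pi})$, gives a unique solution $\mathbf y[\Psi]$ of the Cauchy problem on $[r_0,r_1]$. Recovering the $r$-derivatives from the equation, we get
\[
\|\mathbf y[\Psi]-\bar{\mathbf y}\|_{H^3}\le C(\sigma_c+\|\Psi\|_{H^4}).
\]

Let $\dot{\mathbf y}[\Psi]$ solve the linearized Cauchy problem with zero data, so that $\|\dot{\mathbf y}[\Psi]\|_{H^3}\le C\|\Psi\|_{H^4}$. For two potentials put $\mathbf y_i=\mathbf y[\Psi_i]$ and $\dot{\mathbf y}=\dot{\mathbf y}[\Psi_1-\Psi_2]$. The $H^2$ energy estimate gives $\|\mathbf y_1-\mathbf y_2\|_{H^2}\le C\|\Psi_1-\Psi_2\|_{H^4}$.

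The function $\mathbf y_1-\mathbf y_2-\dot{\mathbf y}$ has zero data and solves a linear system with principal part $\p_r+\mathbb A_1\p_\theta$. The source consists of $(\bar{\mathbb A}-\mathbb A_1)\p_\theta\dot{\mathbf y}$, $(\mathbb A_2-\mathbb A_1)\p_\theta\mathbf y_2$ and the difference of the Taylor remainders of $\mathbb F$. Each is $O(\delta\|\Psi_1-\Psi_2\|_{H^4})$ in $H^2$. Hence
\begin{equation}\label{rem}
\|\mathbf y_1-\mathbf y_2-\dot{\mathbf y}\|_{H^2}\le C\delta\|\Psi_1-\Psi_2\|_{H^4}.
\end{equation}

\medskip
\textbf{Step 3. The Poisson equation.} The density is a smooth function of $(\mathbf y,\Phi)$, and $\Delta:\mathcal H\to H^2$ is an isomorphism. So Problem \ref{P2} takes the form
\[
\Psi=\mathcal K\Psi+\mathcal G(\Psi),\qquad\mathcal K\Psi=\Delta^{-1}\dot\rho[\Psi],
\]
where $\dot\rho[\Psi]$ is the linearized density. We have $\|\mathcal G(0)\|_{H^4}\le C\sigma_c$, and by \eqref{rem} the Lipschitz constant of $\mathcal G$ in $\mathcal H$ is at most $C\delta$. Since $\dot\rho:\mathcal H\to H^3$ is bounded, $\mathcal K$ is compact.

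If $r_1\notin\cR_c$, then $1-\mathcal K$ is injective, hence invertible. The contraction principle for $(1-\mathcal K)^{-1}\mathcal G$ gives existence, local uniqueness and the estimate. If $d_k(r_1)=0$, perturb only $\Phi_{ex}$, by $\varepsilon\cos k\theta$, and argue as in Step 2 of Section 2.4. \qed

\section{The existence of resonant radii}

We prove Theorem \ref{TR} by finding resonances of a planar flow that persist for large $r_0$. Fix $\gamma\ge3$, $b_0>0$, $S_0>0$ and $0<U_{1,0}<(\gamma e^{S_0}b_0^{\gamma-1})^{1/2}<U_{2,0}$. In this section $U_i,c,q,M_i,M$ denote the values of this constant state of density $b_0$, and $x=r-r_0$, $l=r_1-r_0$. Take
\[
\rho_0=b_0(1+\varepsilon),\qquad E_0=\frac{\varepsilon b_0}\omega,\qquad r_0=\frac k\kappa,\qquad\text{where }\ \omega=\Big(\frac{b_0}{c^2-U_1^2}\Big)^{1/2}.
\]
Let $(\kappa,l)$ range over a compact subset of $(0,\infty)^2$. For small $\varepsilon>0$ and large integers $k$, condition \eqref{WZ} holds and $r_1<r_s$.

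As $k\to\infty$, the background and the mode equations converge uniformly to their planar versions. In these, $\bar U_2$ and $\bar\rho\bar U_1$ are constant, $(\bar c^2-\bar U_1^2)\bar\rho'=\bar\rho\bar E$ and $\bar E'=\bar\rho-b_0$. Hence $\bar p'=\varepsilon\omega e^{\omega x}+O(\varepsilon^2)$. Let $H/\bar c^2$, $\mathbf v$ and $\Psi$ be the variations of $p$, $\bu$ and $\Phi$. Put $B=H-\Psi$ and $\nabla=(\p_x,i\kappa,i\zeta)$. The planar mode equations are
\[
\bar D\mathbf v+\bar U_1'v_1\mathbf e_1=-\nabla B,\qquad\bar D(H/\bar c^2)+\Div\mathbf v+\bar p'v_1=0,\qquad\Delta\Psi=\bar\rho H/\bar c^2,
\]
with $\Psi'=0$ and $\mathbf v=-\bar\bu B/\bar q^2$ at $x=0$. Applying $\bar D$ to the second equation gives
\begin{equation}\label{flat}
\Delta H-\bar D^2(H/\bar c^2)-\bar\rho H/\bar c^2=2\bar U_1(\bar p'v_1)'-\bar p'B'+O(\varepsilon^2).
\end{equation}
For $\varepsilon=0$, this and the linearization of \eqref{Neu} give $H=H(0)e^{i\mu x}\cos\lambda x$, where
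\[
\mu=\frac{\kappa M_1M_2}{1-M_1^2},\qquad\lambda^2=\frac{(M^2-1)\kappa^2}{(1-M_1^2)^2}-\frac{\zeta^2}{1-M_1^2}-\omega^2 .
\]

\medskip
\textbf{Step 1. The cylindrical problem.} Here $\zeta=0$ and $H(0)=\Psi(0)=1$. For $\varepsilon=0$ and $\lambda=i\tilde\lambda$ with $\tilde\lambda>0$,
\[
\Psi(l)=\cosh\kappa l+\frac{b_0}{c^2}\int_0^l\frac{\sinh\kappa(l-x)}\kappa\,e^{i\mu x}\cosh\tilde\lambda x\,dx .
\]
The function $\tilde\lambda(\kappa)-\kappa$ has a simple zero $\kappa_*>0$. For $\mathsf z$ in a compact subset of $\mathbb C$ and large integers $n$, the equation $(\tilde\lambda-\kappa+i\mu)l=\mathsf z+2\pi in$ therefore determines $(\kappa,l)$ as a continuous function of $\mathsf z$. As $n\to\infty$, we have $\kappa\to\kappa_*$ and $l\to\infty$. Evaluating the integral, we find that uniformly in $\mathsf z$,
\[
2e^{-\kappa l}\Psi(l)\to1+\frac{b_0}{2\kappa c^2}\Big(\frac1{2\kappa-i\mu}-\frac1{i\mu}\Big)+\frac{b_0}{2\kappa c^2}\Big(\frac1{i\mu}-\frac1{2\kappa+i\mu}\Big)e^{\mathsf z},
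\]
with $\kappa=\kappa_*$ on the right. The constant term has positive real part, and the coefficient of $e^{\mathsf z}$ is nonzero. So the limit has a simple zero, and winding number one on a small circle around it. The winding number persists if we take $n$ large, then $\varepsilon>0$ small, and then $k$ large. Thus $d_k(r_1)=0$ for some $(\kappa,l)$, and $\cR_c\ne\emptyset$.

\medskip
\textbf{Step 2. The three-dimensional problem: first order expansion.} Take $\zeta=\pi/2$ and $H(0)=1$, and choose $\Psi(0)$ so that $\Psi(l)=0$. This is possible for small $\varepsilon$ and large $k$, because in the planar problem with $\varepsilon=0$ the coefficient of $\Psi(0)$ in $\Psi(l)$ is $\cosh\kappa_1l$, where $\kappa_1=(\kappa^2+\zeta^2)^{1/2}$. We must arrange $H(l)=0$. In the planar problem write
\[
e^{-i\mu x}H=\cos\lambda x+\varepsilon G_1+O(\varepsilon^2).
\]
We compute $G_1(l)$ for large $l$, with $\kappa$ determined by $\lambda l=\pi/2$. Then $\kappa$ tends to a positive limit as $l\to\infty$.

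Put $\mathsf d(x)=(1+l-x)/l$ and $j=U_2/U_1$, and consider first $\varepsilon=0$. The function $H$ and its first two derivatives are $O(\mathsf d)$. The same holds for $\Psi$, since its Green's function decays exponentially. Also
\[
B(0)\to1+\frac{b_0}{c^2\kappa_1(\kappa_1-i\mu)}\ne0 .
\]
The Bernoulli relation $\bar\bu\cdot\mathbf v=-B$, the first momentum equation and the continuity equation give, up to $O(\mathsf d)$,
\[
v_2=-v_1/j,\qquad v_1'=-i\kappa jv_1,\qquad\zeta v_3=\kappa(j+1/j)v_1 .
\]
So up to $O(\mathsf d)$, the quantity $\kappa v_3-\zeta v_2$ is a positive multiple of $v_1$. This quantity is annihilated by $\bar D$ and equals $\zeta U_2B(0)/q^2$ at $x=0$. Hence $v_1=a_0e^{-i\kappa jx}+O(\mathsf d)$. Here and below, each $a_i$ tends to a nonzero limit as $l\to\infty$.

Differentiating \eqref{flat} in $\varepsilon$ now gives, with $\chi=\mu+\kappa j$,
\[
G_1''+\lambda^2G_1=e^{\omega x}\big(a_1e^{-i\chi x}+O(\mathsf d)\big),\qquad G_1(0)=0,\qquad G_1'(0)=O(1),
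\]
where $a_1=2U_1\omega(\omega-i\kappa j)a_0/(1-M_1^2)$. By Duhamel's formula,
\[
e^{-\omega l}G_1(l)=\frac{a_1e^{-i\chi l}}{(\omega-i\chi)^2}+O(1/l).
\]
Since $\chi l\to\infty$ continuously, there are $l_-<l_+$ at which $\operatorname{Im}G_1(l)$ has opposite signs.

\medskip
\textbf{Step 3. Conclusion.} Use $(\lambda l,l)$ as parameters on the rectangle $|\lambda l-\pi/2|\le\tau_0$, $l_-\le l\le l_+$. Take $\tau_0$ small and then $\varepsilon>0$ small. The real part of $e^{-i\mu l}H(l)$ is $\cos\lambda l+O(\varepsilon)$, so it has opposite signs on the sides $\lambda l=\pi/2\pm\tau_0$. The imaginary part is $\varepsilon\operatorname{Im}G_1(l)+O(\varepsilon^2)$, so it has opposite signs on the sides $l=l_\pm$. These strict inequalities persist in the cylinder for large $k$. By the Poincar\'e--Miranda theorem, $H(l)=0$ at some point of the rectangle. There $\det\mathbb M_{(k,\pi/2)}(r_1)=0$ and $r_1<r_s$, which proves Theorem \ref{TR}. \qed

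\begin{thebibliography}{99}
\bibitem{BDXX} M. Bae, B. Duan, J. Xiao and C. Xie, Structural stability of supersonic solutions to the Euler--Poisson system, Arch. Ration. Mech. Anal. 239 (2021); arXiv:1602.01892.
\bibitem{BP} M. Bae and H. Park, Supersonic flows of the Euler--Poisson system in three-dimensional cylinders, arXiv:2302.03308.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Lil} G. M. Lilley, On the noise from jets, in \emph{Noise Mechanisms}, AGARD CP-131, 1974.
\bibitem{LXY} L. Liu, G. Xu and H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, Adv. Math. 291 (2016).
\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{Mor} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, II: Analyticity at the boundary, Amer. J. Math. 80 (1958).
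\bibitem{WZ} C. Wang and Z. Zhang, Structural stability of supersonic spiral flows with large angular velocity for the Euler--Poisson system, arXiv:2505.12195.
\bibitem{W1} S. Weng, A new formulation for the 3-D Euler equations with an application to subsonic flows in a cylinder, arXiv:1212.1635.
\bibitem{W2} S. Weng, On steady subsonic flows for Euler--Poisson models, SIAM J. Math. Anal. 46 (2014); arXiv:1212.1713.
\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, On some smooth symmetric transonic flows with nonzero angular velocity and vorticity, arXiv:2101.00450.
\bibitem{WY} S. Weng and W. Yang, Three-dimensional smooth transonic spiral flows with nontrivial vorticity in annular cylinders, arXiv:2612.12721.
\bibitem{WYZ} S. Weng, W. Yang and N. Zhang, Smooth subsonic and transonic flows with nonzero angular velocity and vorticity to steady Euler--Poisson system in a concentric cylinder, arXiv:2308.10520.
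\end{thebibliography}

\end{document}
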